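# A Sharp Condition for the Joint Mixability of Concave Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when concave densities of arbitrary shapes on given intervals can always be coupled to have a constant sum. This holds if and only if no interval accounts for more than one third of the total length. The previous result on concave densities required identical marginals. The method extends to densities with a concave $(N-1)$-th root, for which the fraction $1/(N+1)$ is necessary. We show that it is sufficient for all $N\ge 17$, and for all $N\ge2$ when the marginals differ only in location and scale. The fraction $1/(N+3)$ suffices for all $N\geq3$. In particular, every one-dimensional marginal of a convex body in $\mathbb R^d$ is $n$-completely mixable for $n\ge d+1$, and this bound is optimal.

## 1 Introduction

Forty-five years ago, Gaffke and Rüschendorf showed that two or more standard uniform random variables can be coupled so that their sum is constant [5]. This property was later named *complete mixability* for identical marginals [14] and *joint mixability* in general [17]. It now has applications to risk aggregation [17], allocation games [9] and additive combinatorics [6]; see also [2]. Yet few families of distinct marginals are known to be mixable.

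Two features make the question delicate:

1. *No error is allowed.* Two laws are mixable only if they are mirror images up to translation.
2. *Endpoints matter.* The largest value of each variable must be offset by the others, however unlikely that value is.

This paper finds the exact condition on the supports under which all concave densities are jointly mixable.

**Prior work.** The known results, compared in Table 1, fall into two groups.

- *Identical marginals.* Complete mixability is understood for symmetric unimodal densities [12] and for monotone densities [14], and it holds for densities that are suitably bounded below [11]. Puccetti, Wang and Wang [10] proved that $n\ge3$ copies of one concave density are mixable.
- *Distinct marginals.* Wang and Wang [15] characterized mixability for densities that are all monotone in the same direction, and for elliptical location-scale families. To our knowledge, the concave case has remained open, even for three arbitrary triangular densities on $[0,1]$.

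| | Class of densities | Distinct marginals | Skewed | Non-monotone |
|---|---|:-:|:-:|:-:|
| [12] | symmetric unimodal | ✗ | ✗ | ✓ |
| [14] | monotone | ✗ | ✓ | ✗ |
| [10] | concave | ✗ | ✓ | ✓ |
| [11] | bounded below | ✗ | ✓ | ✓ |
| [15] | monotone, one direction | ✓ | ✓ | ✗ |
| [15] | elliptical | ✓ | ✗ | ✓ |
| This paper | concave, and their powers | ✓ | ✓ | ✓ |

*Table 1. Classes of mixable marginals.*

Wang's survey of open questions [16] calls for further classes of mixable laws and for proofs that avoid discretization. It also asks whether the uniform law on a convex body in $\mathbb R^d$ is $(d+1)$-completely mixable. As evidence, it notes that for $d=2$ all projections on a line are, by [10].

**Our contributions.** We prove that concave densities on intervals of lengths $\ell_1,\dots,\ell_n$ are jointly mixable whenever $3\max_i\ell_i\le\sum_i\ell_i$. For every other choice of lengths, some concave densities are not (Theorem 15). The same argument treats densities with a concave $(N-1)$-th root (Theorems 6 and 16). It extends Wang's evidence on projections to every dimension (Corollary 7), and it gives the exact worst-case Value-at-Risk for these marginals (Corollary 17).

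The proof has three steps. First, a failure of mixability has a dual certificate, and we choose the marginals that violate it most. Second, we show that all of these but one are powers of a triangle. This combines the Carathéodory reduction to a single non-extreme marginal of Perchet, Rigollet and Le Gouic [9] with a perturbation in the manner of Fradelizi and Guédon [4]. Third, we subtract a small mixable part and obtain a worse violation. Subtracting mixable parts while preserving concavity also underlies the discrete induction of [10]. The new difficulty is to keep the lengths of different supports in balance.

The proof is not constructive. For arbitrary shapes and $2<N<17$ we do not obtain the optimal constant, and we do not settle Wang's question in $\mathbb R^d$ itself.

Section 2 sets up the problem and treats location-scale families. Section 3 reduces the general case to one configuration, which Section 4 excludes. Proofs of the technical lemmas are in the appendix.

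**Notation.** For a compactly supported law $\mu$, we write $m(\mu)$ for its mean and $\ell(\mu)$ for the length of the smallest interval containing its support. The point mass at $x$ is $\delta_x$. The uniform law on $[l,r]$ is $\mathsf{Unif}[l,r]$, with $\mathsf{Unif}[l,l]=\delta_l$.

## 2 Mixability of monotone and concave densities

This section recalls the monotone case, introduces the classes that we study, and solves the problem for location-scale families.

### 2.1 Monotone densities

**Definition 1.** Compactly supported laws $\mu_1,\dots,\mu_n$ on $\mathbb R$ are *jointly mixable* if there are random variables $X_i\sim\mu_i$ with $\sum_iX_i=\sum_im(\mu_i)$ almost surely. A law is *$n$-completely mixable* if $n$ copies of it are jointly mixable.

Call a law $\pi$ *decreasing on $[u,u+t]$* if it is a mixture of $\delta_u$ and a law with a nonincreasing density on $[u,u+t]$. Its *excess* is $m(\pi)-u$.

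**Proposition 2** (Wang and Wang [15]). *Let $\pi_i$ be decreasing on $[u_i,u_i+t_i]$ for $i=1,\dots,n$. If the total excess is at least $\max_it_i$, then $\pi_1,\dots,\pi_n$ are jointly mixable. In particular, uniform laws are jointly mixable if no length exceeds half of the total.*

For densities this is [15, Theorem 3.2]. The second inequality required there follows from the first, because each mean lies to the left of its midpoint. Atoms are handled by approximation, as in [9]: spread each atom over $[u_i,u_i+\varepsilon]$, which increases the excess, and take a weak limit of the couplings.

### 2.2 Concave densities and their powers

Fix a real $N\ge2$. Let $\mathcal P_N$ consist of the point masses and the laws with density $\rho=\varphi^{N-1}$ on some interval $[l,r]$, where $\varphi$ is concave, continuous on $[l,r]$ and positive on $(l,r)$. These are Borell's $1/N$-concave laws on the line [1]. The case $N=2$ is that of concave densities.

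**Lemma 3.**

1. *If $\mu\in\mathcal P_N$ has support $[l,r]$, then $m(\mu)-l$ and $r-m(\mu)$ are both at least $\ell(\mu)/(N+1)$.*
2. *Let $\varphi,\chi\ge0$ be concave on an interval and let $\eta>0$. Then $\varphi^{N-2}\chi$ and $(\varphi^{N-1}-\eta)_+$ have concave $(N-1)$-th roots on the intervals where they are positive.*
3. *A sequence in $\mathcal P_N$ with bounded first absolute moments has a subsequence that converges weakly in $\mathcal P_N$, with convergence of the endpoints.*

The proof is in Appendix A.1. We call a vector of lengths *$\Lambda$-balanced* if
$$\Lambda\max_i\ell_i\le\sum_i\ell_i .$$

**Proposition 4.** *If $(\ell_i)$ is not $(N+1)$-balanced, then the densities proportional to $(\ell_i-x)^{N-1}$ on $[0,\ell_i]$ are not jointly mixable.*

*Proof.* The constant sum would be $\sum_i\ell_i/(N+1)<\max_i\ell_i$. All the variables are nonnegative, and the longest exceeds this value with positive probability. ∎

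### 2.3 From couplings to certificates

The next lemma is a consequence of Kellerer's duality theorem; see Appendix A.2.

**Lemma 5.** *Suppose that the centered, compactly supported laws $\mu_1^0,\dots,\mu_n^0$ are not jointly mixable. Then there are $3$-Lipschitz functions $f_i:\mathbb R\to\mathbb R$, each with $f_i(x)-|x|$ bounded below, such that the functional $F(\mu)=\sum_i\int f_i\,d\mu_i$ satisfies $F(\mu^0)<0$ and*
$$F(\pi)\ge0\quad\text{for every jointly mixable }\pi\text{ with }\textstyle\sum_im(\pi_i)=0.\tag{1}$$

We first use it when all marginals have the same shape.

**Theorem 6.** *Let $N\geq2$, let $X$ have a law in $\mathcal P_N$, and let $\lambda_1,\dots,\lambda_n>0$ be $(N+1)$-balanced. Then the laws of $\lambda_1X,\dots,\lambda_nX$ are jointly mixable.*

*Proof.* Center $X$ and suppose the claim fails. Take $f_i$ from Lemma 5 and put $f(x)=\sum_if_i(\lambda_ix)$. By Lemma 3, $\int f\,d\nu$ attains a minimum $v<0$ over centered $\nu\in\mathcal P_N$. Since $f(0)\ge0$ by (1), a minimizer $\nu$ has a density $\rho$ on some interval $[l,r]$, of length $\ell>0$.

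After a reflection we may assume $l+r\ge0$. Then
$$\pi=q\delta_l+(1-q)\mathsf{Unif}[l,r]$$
is centered for some $q\in[0,1)$. Its excess is $-l\ge\ell/(N+1)$. By Proposition 2 its dilates by the $\lambda_i$ are jointly mixable, so $\int f\,d\pi\ge0$.

For small $\varepsilon>0$, put $\eta=\varepsilon(1-q)/\ell$ and choose the least $z\geq0$ with $\int_l^{l+z}(\rho-\eta)_+=\varepsilon q$. Then $z\to0$ as $\varepsilon\to0$. Against continuous test functions,
$$(\rho-\eta)_+\mathbf 1_{[l+z,r]}\,dx=\nu-\varepsilon\pi+o(\varepsilon).$$
Normalize this measure and center it, which takes a translation of size $o(\varepsilon)$. By Lemma 3 the result lies in $\mathcal P_N$. The integral of $f$ against it is
$$v+\varepsilon\Big(v-\int f\,d\pi\Big)+o(\varepsilon)<v,$$
a contradiction. ∎

By Brunn's concavity principle [13], linear functionals of a uniform point in a convex body in $\mathbb R^d$, $d\geq2$, have laws in $\mathcal P_d$. This gives the following corollary.

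**Corollary 7.** *Every one-dimensional marginal of the uniform law on a convex body in $\mathbb R^d$ is $n$-completely mixable for all $n\ge d+1$.*

The case $d=1$ is [5]. The bound is optimal, by Proposition 4 applied to a barycentric coordinate of the simplex.

## 3 The structure of a worst counterexample

In the proof of Theorem 6, all supports shrink at the same relative rate, so they stay balanced. With different shapes this is no longer automatic. We now show that it can fail in only one configuration.

Fix $\Lambda\ge N+1$. Throughout Sections 3, 4.1 and 4.2, we suppose for contradiction that some tuple in $\mathcal P_N^n$ with $\Lambda$-balanced lengths is not jointly mixable. Center its marginals and take $F$ from Lemma 5. Let
$$\mathcal K=\Big\{\mu\in\mathcal P_N^n:\ \sum_im(\mu_i)=0,\ \ (\ell(\mu_i))_i\text{ is }\Lambda\text{-balanced}\Big\}.$$
By Lemma 3, $F$ attains a minimum $v<0$ on $\mathcal K$.

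### 3.1 Step 1: reduction to a single exceptional marginal

For $\theta\in[l,r]$, the *tent* $\tau_\theta$ equals $1$ at its *peak* $\theta$, vanishes at each endpoint other than $\theta$, and is affine on either side of $\theta$.

**Lemma 8.** *There is a minimizer $\mu\in\mathcal K$ such that each $\mu_i$ is a point mass or has density $\varphi_i^{N-1}$ with $\varphi_i$ a multiple of a tent, with at most one exception. For the exception, $\varphi_i$ is a positive combination of two tents.*

The proof is in Appendix A.3. Fix this minimizer, and write $[l_i,r_i]$, $\ell_i$, $m_i$ and $\rho_i$ for the supports, lengths, means and densities. By (1), not all marginals are point masses.

We use three terms.

- An endpoint at which $\rho_i$ vanishes is a *tip*.
- A marginal with a density and no tip is *blunt*. Only the exception can be blunt, and its $\varphi_i$ is then affine and positive on $[l_i,r_i]$.
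- A marginal is *tight* if $\Lambda\ell_i=\sum_j\ell_j$.

### 3.2 Step 2: removing mass

We next describe measures that can be subtracted from a marginal, to first order, without leaving $\mathcal P_N$. The index $i$ is omitted.

**Definition 9.** Let $\psi\ge0$ be convex and Lipschitz on each maximal open interval on which $\varphi$ is affine. Jumps between these intervals are allowed, and $\psi(l),\psi(r)$ denote one-sided limits. Let $s,s'\ge0$ satisfy the following conditions:

- if $l$ is a tip, then $\psi(l)=0$ or $\psi(l)<s\,\varphi'(l)$;
- if $r$ is a tip, then $\psi(r)=0$ or $\psi(r)<s'|\varphi'(r)|$.

If the measure
$$\pi=\varphi^{N-2}\psi\,dx+s\rho(l)\,\delta_l+s'\rho(r)\,\delta_r$$
has total mass one, we call it a *removal* with *speed* $(s+s')/\ell$. The only removal from a point mass is the point mass itself, with speed $0$.

A tuple of removals is *admissible* if the speed of each tight marginal is at least every other speed.

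Here $s$ and $s'$ are the rates at which the two endpoints recede. Increasing the rate at a tip does not change $\pi$. Hence a marginal with a tip can be given any larger speed.

**Lemma 10.** *No weak limit $\pi$ of admissible tuples of removals is jointly mixable with $\sum_im(\pi_i)=0$.*

The proof is a first-variation computation, given in Appendix A.4.

### 3.3 Step 3: shrinking at the tips

**Proposition 11.** *Some marginal of $\mu$ is both blunt and tight.*

*Proof.* Suppose not. Then every tight marginal has a tip. Any tuple of removals can therefore be made admissible by giving the tight marginals a common large speed.

After a reflection, assume $\sum_i(l_i+r_i)\ge0$. Let $\theta_i$ be the leftmost peak of $\varphi_i$, with $\theta_i=l_i$ for a point mass. For $q\in[0,1]$, consider
$$\pi_i=q\,\mathsf{Unif}[l_i,\theta_i]+(1-q)\,\mathsf{Unif}[l_i,r_i].$$

Each $\pi_i$ is a limit of removals. Indeed, its density is constant on each interval where $\varphi_i$ is affine. Take $\psi$ proportional to this density times $(\varphi_i+\eta)^{2-N}$, and let $\eta\to0$. An atom occurs only when $\theta_i=l_i$. In that case $\rho_i(l_i)>0$, and the atom is supplied by $s$.

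If $\theta_i>l_i$, then $\rho_i$ increases on $[l_i,\theta_i]$. Hence $(l_i+\theta_i)/2\le m_i$ in all cases. It follows that $\sum_im(\pi_i)$ is nonnegative at $q=0$ and nonpositive at $q=1$. Choose $q$ so that it vanishes.

The law $\pi_i$ is decreasing on $[l_i,r_i]$. By Lemma 3, the total excess is
$$-\sum_il_i=\sum_i(m_i-l_i)\ge\frac1{N+1}\sum_i\ell_i\ge\max_i\ell_i .$$
So $\pi$ is jointly mixable by Proposition 2, contradicting Lemma 10. ∎

## 4 The blunt marginal and the optimal constants

It remains to exclude the configuration of Proposition 11. Relabel so that $\mu_1$ is blunt and tight, and rescale so that $\ell_1=1$.

For $j\ge2$, the marginal $\mu_j$ is a point mass or a power of a tent. Write $\theta_j$ for its location or peak, and set
$$a_j=\theta_j-l_j,\qquad b_j=r_j-\theta_j,\qquad A=\sum_{j\ge2}a_j,\qquad B=\sum_{j\ge2}b_j .$$
Direct integration gives the mean of $\mu_j$. Together with tightness, we have
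$$m_j=\theta_j+\frac{b_j-a_j}{N+1},\qquad a_j+b_j\le1,\qquad A+B=\Lambda-1.\tag{2}$$

### 4.1 The concave case

For concave densities, cutting both ends of the blunt marginal shrinks it fast enough to match the others.

**Proposition 12.** *The configuration is impossible when $N=2$ and $\Lambda=3$.*

*Proof.* For $j\ge2$, take $\pi_j=\mathsf{Unif}[l_j,r_j]$, so that $\psi=1/\ell_j$ unless $\mu_j$ is a point mass. The triangle $\rho_j$ has height $2/\ell_j$. The conditions at its tips are therefore $s>a_j/2$ and $s'>b_j/2$, and the rate is $0$ at an endpoint that is not a tip. Thus $\pi_j$ is a removal with any prescribed speed greater than $1/2$.

Let $M=\sum_{j\ge2}m(\pi_j)$. By Lemma 3, $|m(\pi_j)-m_j|\le\ell_j/6$. Since $\sum_{j\ge2}\ell_j=2$, this gives $|M+m_1|\le1/3$. Lemma 3 also gives $m_1\in[l_1+1/3,\,r_1-1/3]$. Hence $-M\in[l_1,r_1]$, and some
$$\pi_1=q\delta_{l_1}+(1-q)\delta_{r_1}$$
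has mean $-M$.

This law is a removal with $\psi=0$ and speed $q/\rho_1(l_1)+(1-q)/\rho_1(r_1)$. The speed exceeds $1/2$, because the two endpoint values of $\rho_1$ are positive and sum to $2$. Giving the same speed to every $\pi_j$ with $\ell_j>0$ makes the tuple admissible.

We now couple these laws, splitting the uniform ones at a common quantile; compare [8].

- With probability $q$, set $X_1=l_1$ and let each $X_j$ be uniform on the top fraction $q$ of $[l_j,r_j]$. These intervals have total length $2q$, and each has length at most $q$. By Proposition 2 we can arrange that $\sum_{j\ge2}X_j=M+1-q$.
- With probability $1-q$, set $X_1=r_1$ and use the bottom fractions $1-q$. In the same way, we can arrange that $\sum_{j\ge2}X_j=M-q$.

Since $l_1+1-q=-M$, the total is $0$ in both cases. This contradicts Lemma 10. ∎

### 4.2 Higher powers

For $N>2$, removing a uniform law makes the tips recede too fast. We instead remove mass near the peaks, and leave every support unchanged.

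Call a law *free* for $\mu_i$ if it is a weak limit of removals with $s=s'=0$. Free laws form a convex set, and Lemma 10 applies to every tuple of them. Put
$$K=N-2,\qquad h(t)=3+Kt,\qquad w=(N+1)(m_1-l_1)\in[1,N].$$

**Lemma 13.** *Let $0<t\le1$.*

1. *For $j\ge2$, the law $\delta_{\theta_j}$ is free for $\mu_j$. So is some law that is decreasing on $[\theta_j,\theta_j+t]$ with excess at least $b_jt/h(t)$.*
2. *The laws $\delta_{l_1}$ and $\delta_{r_1}$ are free for $\mu_1$. So is some law that is decreasing on $[l_1,l_1+t]$ with excess at least $t/3$ if $\varphi_1$ is nondecreasing, and at least $t/(3+Kt/w)$ if $\varphi_1$ is nonincreasing.*

The proof is in Appendix A.5. The mirror images of these statements also hold.

**Proposition 14.** *The configuration is impossible when $N\ge3$ and $\Lambda=N+3$, and when $N\ge17$ and $\Lambda=N+1$.*

*Proof.* We start with an observation. Let $c\in\{l_1,r_1\}$, and suppose that $t=-c-\sum_{j\ge2}\theta_j\ge0$. Then:

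> $(\ast)$ There are no free laws, decreasing on $[c,c+t]$ and on the intervals $[\theta_j,\theta_j+t]$ respectively, whose total excess is at least $t$.

Indeed, mixing such laws with the point masses at $c$ and $\theta_j$ would make the total excess exactly $t$. The means would then sum to $0$, and Proposition 2 would contradict Lemma 10.

Let $T=-l_1-\sum_{j\ge2}\theta_j$ and $T'=1-T$. A reflection exchanges $T$ with $T'$ and $A$ with $B$. From $\sum_im_i=0$ and (2),
$$(N+1)T=w+B-A.\tag{3}$$

*Case 1: $T\notin(0,1)$.* By reflection, assume $T\ge1$. Take $c=r_1$ and $t=T-1$, and use $\delta_{r_1}$ for the first marginal. Since $w\le N$, equation (3) gives $(N+1)t\le B-A-1$.

If $t\ge1$, Lemma 13 with parameter $1$ provides total excess at least $B/(N+1)\ge t$. If $t<1$, then
$$2B\ge\Lambda+(N+1)t\ge2h(t).$$
The last inequality is affine in $t$, and it holds at $t=0$ and $t=1$ because $\Lambda\ge\max\{6,N+1\}$. Lemma 13 then provides total excess at least $Bt/h(t)\ge t$; for $t=0$, point masses suffice. In both situations $(\ast)$ is violated.

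*Case 2: $0<T<1$ and $\Lambda=N+3$.* Both bounds in Lemma 13(2) are at least $t/h(t)$. Applying $(\ast)$ with $c=l_1$, and then its mirror image, gives
$$B+1<h(T),\qquad A+1<h(T').$$
The left-hand sides sum to $N+4$ by (2), and so do the right-hand sides. This is a contradiction.

*Case 3: $0<T<1$, $\Lambda=N+1$ and $K\ge15$.* By reflection, assume that $\varphi_1$ is nonincreasing. Put
$$g=\frac{KT(w-1)}{3w+KT}\ge0,\qquad\text{so that}\qquad\frac{h(T)}{3+KT/w}=1+g .$$
Applying $(\ast)$ with $c=l_1$ gives $B+1+g<h(T)$. Its mirror image gives $A/h(T')+1/3<1$. Since $A+B=K+2$, these two inequalities read
$$KT'+g<A<2+\tfrac23KT'.\tag{4}$$

Equation (3) becomes $2A=w-1+(K+3)T'$. With the first inequality in (4), this yields
$$w-1>2g+(K-3)T'\ge2g .$$
Hence $w>1$, and the definition of $g$ gives $w>KT/3$. As $g$ is increasing in $w$, we obtain $g>(KT-3)/6$.

On the other hand, (4) implies $KT'/3+g<2$. Therefore $2KT'+KT<15$, which forces $K<15$. This is a contradiction. ∎

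### 4.3 Optimal constants

Propositions 11, 12 and 14 rule out the counterexample assumed in Section 3. Together with Proposition 4, they prove our two main theorems. The first concerns concave densities.

**Theorem 15.** *Let $I_1,\dots,I_n$ be bounded intervals with lengths $\ell_1,\dots,\ell_n>0$. Every choice of concave probability densities on $I_1,\dots,I_n$ is jointly mixable if and only if*
$$\max_i\ell_i\le\frac13\sum_{i=1}^n\ell_i .$$
*In particular, any three or more concave densities on intervals of equal length are jointly mixable.*

The second concerns their powers.

**Theorem 16.** *Let $N\ge3$ and $\ell_1,\dots,\ell_n>0$, and consider all tuples in $\mathcal P_N^n$ whose supports have these lengths.*

1. *If $(N+3)\max_i\ell_i\le\sum_i\ell_i$, they are all jointly mixable.*
2. *If $N\ge17$, they are all jointly mixable if and only if $(N+1)\max_i\ell_i\le\sum_i\ell_i$.*

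We expect the second statement to hold for every $N\ge2$. Only the configuration of Proposition 11 remains to be excluded.

Finally, the link between mixability and risk aggregation from [17] gives a formula for the worst-case Value-at-Risk.

**Corollary 17.** *Let $\mu_1,\dots,\mu_n\in\mathcal P_N$ have densities, and let $p\in(0,1)$. Let $\nu_i$ be $\mu_i$ conditioned to exceed its $p$-quantile. Suppose that the lengths $\ell(\nu_i)$ satisfy the sufficient condition of Theorem 15 if $N=2$, or one of those of Theorem 16 if $N\geq3$. Then the largest $x$ such that $\mathbb P(\sum_iX_i\ge x)\ge1-p$ for some coupling of the $\mu_i$ is $\sum_im(\nu_i)$.*

*Proof.* The laws $\nu_i$ belong to $\mathcal P_N$, so they are jointly mixable. Use their constant-sum coupling with probability $1-p$, and any coupling of the lower parts otherwise. Conversely, the conditional mean of $X_i$ on an event of probability at least $1-p$ is at most $m(\nu_i)$. ∎

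## References

[1] C. Borell. Convex set functions in $d$-space. *Period. Math. Hungar.* 6, 1975.

[2] B. Côté and R. Wang. The upper copula capacity. arXiv:2611.25237, 2026.

[3] H. G. Kellerer. Duality theorems for marginal problems. *Z. Wahrsch. Verw. Gebiete* 67, 1984.

[4] M. Fradelizi and O. Guédon. The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem. *Discrete Comput. Geom.* 31, 2004.

[5] N. Gaffke and L. Rüschendorf. On a class of extremal problems in statistics. *Math. Operationsforsch. Statist. Ser. Optim.* 12, 1981.

[6] P. Keevash and J. Lim. On the largest sum-free subset of the lattice cube. arXiv:2605.00816, 2026.

[7] R. T. Rockafellar. *Convex Analysis.* Princeton University Press, 1970.

[8] T. Mao, B. Wang and R. Wang. Sums of standard uniform random variables. *J. Appl. Probab.* 56, 2019.

[9] V. Perchet, P. Rigollet and T. Le Gouic. An algorithmic solution to the Blotto game using multi-marginal couplings. arXiv preprint, 2022.

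[10] G. Puccetti, B. Wang and R. Wang. Advances in complete mixability. *J. Appl. Probab.* 49, 2012.

[11] G. Puccetti, B. Wang and R. Wang. Complete mixability and asymptotic equivalence of worst-possible VaR and ES estimates. *Insurance Math. Econom.* 53, 2013.

[12] L. Rüschendorf and L. Uckelmann. Variance minimization and random variables with constant sum. In *Distributions with Given Marginals and Statistical Modelling*, Kluwer, 2002.

[13] R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory.* Second edition, Cambridge University Press, 2014.

[14] B. Wang and R. Wang. The complete mixability and convex minimization problems with monotone marginal densities. *J. Multivariate Anal.* 102, 2011.

[15] B. Wang and R. Wang. Joint mixability. *Math. Oper. Res.* 41, 2016.

[16] R. Wang. Current open questions in complete mixability. *Probab. Surveys* 12, 2015.

[17] R. Wang, L. Peng and J. Yang. Bounds for the sum of dependent risks and worst Value-at-Risk with monotone marginal densities. *Finance Stoch.* 17, 2013.

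## A Omitted proofs

### A.1 Proof of Lemma 3

(1) By concavity, $\varphi(x)/(r-x)$ is nondecreasing. Hence $\mu$ stochastically dominates the law with density proportional to $(r-x)^{N-1}$ on $[l,r]$, whose mean is $l+\ell(\mu)/(N+1)$. The other bound follows by reflection.

(2) The root of $\varphi^{N-2}\chi$ is a weighted geometric mean of nonnegative concave functions, so it is concave. For the second function, the map $y\mapsto(y^{N-1}-\eta)^{1/(N-1)}$ is increasing and concave where $y^{N-1}\ge\eta$.

(3) Write each law as the image under $x\mapsto l+\ell x$ of a density $\varphi^{N-1}$ on $[0,1]$. For a point mass, take $\varphi=1$ and $\ell=0$. A nonnegative concave function dominates the tent with the same peak and height, so $\max\varphi^{N-1}\le N$.

When $\ell>0$, the original density is thus at most $N/\ell$, and the first absolute moment is at least $\ell/(4N)$. Hence the lengths are bounded, and so are the endpoints. Along a subsequence, $l$ and $\ell$ converge, and $\varphi$ converges pointwise on $(0,1)$ to a concave function [7, Theorem 10.9]. By dominated convergence, the $(N-1)$-th power of the limit has integral one. The limit is therefore positive on $(0,1)$, and the claim follows. ∎

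### A.2 Proof of Lemma 5

The minimum of $\mathbb E|\sum_iX_i|$ over all couplings is attained, and by assumption it is positive. By Kellerer's theorem [3], it equals the supremum of $\sum_i\int u_i\,d\mu_i^0$ over continuous functions on the supports that satisfy
$$\sum_iu_i(x_i)\le\Big|\sum_ix_i\Big|.\tag{5}$$
Choose such functions with $\sum_i\int u_i\,d\mu_i^0>0$.

For $i=1,\dots,n$ in turn, replace $u_i$ by
$$x\mapsto\inf\Big\{\Big|x+\sum_{j\ne i}x_j\Big|-\sum_{j\ne i}u_j(x_j)\Big\},\qquad x\in\mathbb R,$$
where each $x_j$ ranges over the current domain of $u_j$. The new function dominates the old one on its domain. It is an infimum of $1$-Lipschitz functions, so it is finite and $1$-Lipschitz on $\mathbb R$. Inequality (5) is preserved.

Let $I$ be a bounded interval containing all the supports, and set $f_i=-u_i+2\operatorname{dist}(\cdot,I)$. These functions are $3$-Lipschitz, $f_i(x)-|x|$ is bounded below, and $F(\mu^0)<0$. By (5), $\sum_if_i(x_i)\ge0$ whenever $\sum_ix_i=0$, which gives (1). ∎

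### A.3 Proof of Lemma 8

By Lemma 3, the set of minimizers is compact. Choose one that maximizes
$$G(\mu)=\sum_i\iint e^{-(x-y)^2}\,d\mu_i(x)\,d\mu_i(y).$$
This functional is continuous. It is strictly convex because the Gaussian kernel is strictly positive definite.

Every continuous concave $\varphi\ge0$ on $[l,r]$ can be written as $\varphi=\int\tau_\theta\,d\omega(\theta)$, with the finite positive measure
$$\omega=\varphi(l)\delta_l+\varphi(r)\delta_r-\frac{(\theta-l)(r-\theta)}{r-l}\,\varphi''(d\theta).$$
This is the Green's function representation of $\varphi$. The representing measure is unique, even among signed measures, since it is recovered from the endpoint values and the second derivative.

Suppose that $n'$ marginals have densities, with representing measures $\omega_i$. If the lemma fails, their supports contain at least $n'+2$ points in total. We can then partition these supports into a total of $n'+2$ sets of positive mass. Consider functions $\gamma_i$ that are constant on each set, and put $\zeta_i=\int\tau_\theta\,\gamma_i(\theta)\,d\omega_i(\theta)$. The $n'+1$ linear equations
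$$\int\varphi_i^{N-2}\zeta_i\,dx=0\quad\text{for each }i,\qquad\sum_i\int x\,\varphi_i^{N-2}\zeta_i\,dx=0$$
have a nonzero solution. Scale it so that $|\gamma_i|\le1/2$. By uniqueness, some $\zeta_i$ is nonzero.

The functions $\varphi_i\pm\zeta_i$ are concave and at least $\varphi_i/2$. By Lemma 3, the densities $\varphi_i^{N-2}(\varphi_i\pm\zeta_i)$, together with the unchanged point masses, form two tuples in $\mathcal K$. These tuples are distinct and their average is $\mu$. Both must minimize $F$, and one of them has a larger value of $G$, a contradiction. ∎

### A.4 Proof of Lemma 10

Consider first one removal $\pi$ from a marginal $\mu$ with a density. For each maximal interval $J$ on which $\varphi$ is affine, let $\varphi_J$ be the affine extension of $\varphi|_J$ to $\mathbb R$. Let $\psi_J$ be a convex Lipschitz extension of $\psi|_J$. Then $\varphi=\min_J\varphi_J$ on $[l,r]$, and
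$$\chi_\varepsilon=\min_J(\varphi_J-\varepsilon\psi_J)$$
is concave. It differs from $\varphi$ by $O(\varepsilon)$ uniformly on $[l,r]$. It equals $\varphi-\varepsilon\psi$ outside $O(\varepsilon)$-neighborhoods of the interior kinks of $\varphi$.

Let $I_\varepsilon=[l+\varepsilon s,\,r-\varepsilon s']$. For small $\varepsilon$, the function $\chi_\varepsilon$ is nonnegative at the left end of $I_\varepsilon$:

- if $\varphi(l)>0$, this is immediate;
- if $l$ is a tip and $\psi(l)=0$, it holds because $\psi=O(\varphi)$ near $l$;
- otherwise, $\chi_\varepsilon(l+\varepsilon s)=\varepsilon\,(s\varphi'(l)-\psi(l))+O(\varepsilon^2)>0$.

The right end is treated in the same way. By concavity, $\chi_\varepsilon$ is positive in the interior of $I_\varepsilon$. Against continuous test functions,
$$\varphi^{N-2}\chi_\varepsilon\mathbf 1_{I_\varepsilon}\,dx=\mu-\varepsilon\pi+o(\varepsilon).$$
By Lemma 3, normalizing gives a law $\mu^\varepsilon\in\mathcal P_N$ with
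$$\mu^\varepsilon=\mu+\varepsilon(\mu-\pi)+o(\varepsilon),\qquad\ell(\mu^\varepsilon)=(1-\varepsilon\sigma)\,\ell(\mu),$$
where $\sigma$ is the speed. For a point mass, take $\mu^\varepsilon=\mu$.

Now let $(\pi_i)$ be an admissible tuple with speeds $\sigma_i$. If $\mu_i$ is tight, then
$$\Lambda\ell_i(1-\varepsilon\sigma_i)=\sum_j\ell_j(1-\varepsilon\sigma_i)\le\sum_j\ell_j(1-\varepsilon\sigma_j).$$
If $\mu_i$ is not tight, the inequality between the outer terms holds for small $\varepsilon$ by continuity. So the new lengths are $\Lambda$-balanced.

The new means sum to $-\varepsilon\sum_im(\pi_i)+o(\varepsilon)$. Translating one marginal to cancel this sum gives a tuple in $\mathcal K$. Since the $f_i$ are $3$-Lipschitz, minimality of $v$ yields
$$v\le v+\varepsilon\big(v-F(\pi)\big)+3\varepsilon\Big|\sum_im(\pi_i)\Big|+o(\varepsilon).$$
Therefore
$$F(\pi)\le v+3\Big|\sum_im(\pi_i)\Big|.$$
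All removals from $\mu_i$ are supported in $[l_i,r_i]$, so this inequality passes to weak limits. A limit whose means sum to zero has $F(\pi)\le v<0$. By (1), it is not jointly mixable. ∎

### A.5 Proof of Lemma 13

We need one estimate. Let $t>0$ and $0\le u\le1/t$, and let $Y$ have density proportional to $(1-ux)^K(t-x)$ on $[0,t]$. The function $x(t-x)^2(1-ux)^K$ vanishes at $0$ and at $t$. Integrating its derivative gives
$$\mathbb E\Big[t-3Y-KuY\,\frac{t-Y}{1-uY}\Big]=0 .$$
Since $(t-Y)/(1-uY)\le t$, we obtain
$$\mathbb EY\ge\frac{t}{3+Kut}.\tag{6}$$

(1) Suppose $b_j>0$ and put $t'=\min\{t,b_j\}$. Take $\psi$ proportional to $(\theta_j+t'-x)_+$ to the right of $\theta_j$, and zero to its left. This function vanishes at every tip, so it defines a removal with $s=s'=0$. The removal is decreasing on $[\theta_j,\theta_j+t]$.

Apply (6) with $t'$ in place of $t$ and $u=1/b_j$. If $t\le b_j$, the excess is at least
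$$\frac{b_jt}{3b_j+Kt}\ge\frac{b_jt}{h(t)},$$
because $b_j\le1$. If $t>b_j$, the excess is at least $b_j/(N+1)\ge b_jt/h(t)$, because $t\le1$.

Letting $t\to0$, in this construction or in its mirror image, shows that $\delta_{\theta_j}$ is free. This also covers the case $b_j=0$. For a point mass there is nothing to prove.

(2) Translate so that $l_1=0$. If $\varphi_1$ is nondecreasing, take $\psi$ proportional to $(t-x)_+\,\varphi_1^{-K}$. This is a product of nonnegative, nonincreasing, convex Lipschitz functions, so it is convex and Lipschitz. The removal has density proportional to $(t-x)_+$ and excess $t/3$.

If $\varphi_1$ is nonincreasing, it is proportional to $1-ux$ for some $u\in[0,1)$. Take $\psi$ proportional to $(t-x)_+$. The removal is decreasing, and by (6) its excess is at least $t/(3+Kut)$.

It remains to check that $u\le1/w$, which is clear for $u=0$. For $u>0$, the law $\mu_1$ is obtained by conditioning the density proportional to $(1-ux)^{N-1}$ on $[0,1/u]$ to lie in $[0,1]$. Hence $m_1\le1/((N+1)u)$, which is the required inequality.

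Letting $t\to0$, and then reflecting, shows that both endpoint masses are free. ∎
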